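# Parametrized symmetric spectra over $\mathcal I$-spaces: a short proof by shifting and gluing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Hebestreit, Sagave and Schlichtkrull on symmetric spectra parametrized by $\mathcal I$-spaces. The model structures on the fibres come directly from the small object argument. Their homotopy invariance follows from two classical facts: the shift is invertible on $\Omega$-spectra, and Quillen's lemma on homotopy colimits of weak equivalences. We also deduce the symmetric monoidal comparison with $\infty$-categorical parametrized spectra.

## 1. Results

Let $\mathcal S$ be the category of simplicial sets or of compactly generated weak Hausdorff spaces. Let $\mathcal I$ be the category of finite sets and injections, and put $\mathcal B=\mathcal S^{\mathcal I}$. A map in $\mathcal B$ is an *$\mathcal I$-equivalence* if it induces a weak equivalence on homotopy colimits $X_{h\mathcal I}$.

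Let $\mathcal M=\mathrm{Sp}^\Sigma_{\mathcal R}$ be the category of symmetric spectra in retractive spaces, with Hovey's model structure, here called *local*. Let $\pi:\mathcal M\to\mathcal B$ be the projection to the base, and $\mathcal M_X=\mathrm{Sp}^\Sigma_X$ its fibre over $X$. Section 2 recalls the definitions.

The main theorem of [HSS] is its Theorem 1.2. The following statement contains it and its companion, Theorem 1.3.

**Theorem A.** *For either choice of $\mathcal S$, and for both the absolute and the positive model structures:*

1. *For every $\mathcal I$-space $X$, the category $\mathcal M_X$ has a cofibrantly generated model structure in which a map is a cofibration, fibration or weak equivalence if and only if it is one in $\mathcal M$.*
2. *Its fibrant objects are the (positive) fibrewise $\Omega$-spectra.*
3. *Every $f:X\to Y$ gives a Quillen adjunction $f_!:\mathcal M_X\rightleftarrows\mathcal M_Y:f^*$. It is a Quillen equivalence if $f$ is an $\mathcal I$-equivalence.*
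4. *$\mathcal M_X$ is Quillen equivalent to the stabilization of the category of spaces over and under $X_{h\mathcal I}$.*
5. *The integral model structure on the Grothendieck construction of $X\mapsto\mathcal M_X$ exists and equals the local model structure on $\mathcal M$.*

A model structure is determined by its acyclic fibrations and fibrant objects [Jo, E.1.10]. So by (2), the structure in (1) is the one that [HSS] defines by localizing the level structure on $\mathcal M_X$.

We also prove [HSS, Theorem 1.6]. Write $\mathcal C_\infty$ for the $\infty$-category underlying a model category $\mathcal C$, and $\mathcal A$ for the $\infty$-category of spaces. The tangent category $T\mathcal A$ is the unstraightening of $K\mapsto\mathrm{Fun}(K,\mathrm{Sp})$.

**Theorem B.**

1. *There are canonical equivalences $(\mathcal M_X)_\infty\simeq\mathrm{Fun}(X_{h\mathcal I},\mathrm{Sp})$, natural in $X$. They carry $(f_!,f^*)$ to left Kan extension and restriction.*
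2. *They assemble to an equivalence $\mathcal M_\infty\simeq T\mathcal A$ that is symmetric monoidal for the external smash products.*
3. *For every commutative $\mathcal I$-space monoid $M$, the equivalence in (1) is symmetric monoidal for the convolution smash product and Day convolution.*

We do not treat the application to Thom spectra in [HSS].

### Previous work

Both theorems are due to Hebestreit, Sagave and Schlichtkrull. Braunack-Mayer [BM] treats simplicial parametrized spectra over ordinary spaces, and Malkiewich [Ma] treats the orthogonal analogue. For non-constant $\mathcal I$-spaces I know of no proof other than that of [HSS].

That proof of Theorem A has five stages.

- It constructs a separate Bousfield localization for each $X$.
- It proves each of these stable, using the smash product.
- It compares them with two further stabilizations, $\mathrm{Sp}^\Sigma(\mathcal S^{\mathcal I}_X)$ and $\mathrm{Sp}^\Sigma(\mathrm{Sp}^\Sigma_X)$. Properness of $\mathcal I$-spaces and Hovey's invariance theorem then give (3).
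- It matches the weak equivalences with those of $\mathcal M$, successively for constant, cofibrant and general $X$.
- It applies the existence theorem of Harpaz and Prasma [HP], and from this matches the fibrations.

For Theorem B, [HSS] develops a fibrewise stabilization of $\infty$-operads.

### What is new

The proof below uses none of these stages and no lemma of [HSS].

Parts (1) and (5) of Theorem A turn out to be formal (§3). The rest follows from one statement: *fibrant replacement in $\mathcal M$ does not change the fibres of a fibrewise $\Omega$-spectrum* (§4). Over a representable $\mathcal I$-space this is the invertibility of the shift. Quillen's lemma glues the representable cases together. The same gluing lemma and the universal property of $\mathcal A$ give Theorem B (§6).

Some ideas are borrowed. Passing from a total category to its fibres appears, for transferred model structures, in [BDW]. Invertibility of the shift is in [Ho, §8]. The retract argument in Lemma 7 is that of [HoSS, §3.1]. Describing parametrized spectra through the universal property of $\mathcal A$ follows [ABG].

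## 2. Definitions and standard facts

### Retractive spaces and spectra

A retractive space $(U,K)$ is a diagram $K\to U\to K$ whose composite is the identity. Their category $\mathcal R$ has the Reedy model structure. A map $(U,K)\to(V,L)$ is a weak equivalence if both components are, and a fibration if $K\to L$ and $U\to V\times_LK$ are fibrations. This structure is left proper, cellular and simplicial [Hir, Ch. 15].

The external smash product $(U,K)\barwedge(V,L)$ has base $K\times L$ and fibres $U_k\wedge V_l$. It satisfies the pushout-product axiom. Indeed, $(V\to K)\mapsto(K\sqcup V,K)$ is a colimit-preserving monoidal functor from arrows of spaces to $\mathcal R$. It sends objectwise (acyclic) cofibrations to (acyclic) cofibrations, and all the Reedy generators arise in this way. The right adjoint of $-\barwedge(S^1,*)$ is the fibrewise loop functor $\Omega$.

An object $E$ of $\mathcal M$ consists of retractive spaces $E(N)=(E_N,X_N)$, for finite sets $N$, with associative and unital structure maps
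$$E(N)\barwedge S^{P-\alpha}\to E(P)\qquad(\alpha:N\hookrightarrow P).$$
Here $P-\alpha$ is the complement of the image. The bases form the $\mathcal I$-space $\pi E=X$. The category $\mathcal M_X$ consists of the objects over $X$ and the maps over $\mathrm{id}_X$.

Let $zX=(X,X)$ be the zero object of $\mathcal M_X$. The functor $z$ is both left and right adjoint to $\pi$. For $f:X\to Y$ we have
$$f_!E=E\sqcup_{zX}zY,\qquad f^*F=F\times_{zY}zX .$$
A map $u:E\to F$ over $f$ corresponds to a map $u_\flat:f_!E\to F$ in $\mathcal M_Y$, and to a map $u^\sharp:E\to f^*F$ in $\mathcal M_X$. Thus $\mathcal M$ is the Grothendieck construction of $X\mapsto\mathcal M_X$.

### The model structures on $\mathcal M$ and $\mathcal B$

These are the data in terms of which Theorem A is stated. Both categories have a level model structure, with fibrations and weak equivalences defined levelwise. The local structures are left Bousfield localizations of these ([Ho, §8]; [GG] for the positive variant; [SS, Prop. 3.2] for $\mathcal B$). They are left proper, cofibrantly generated and simplicial, and their acyclic fibrations are the level ones.

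An object of $\mathcal M$ is fibrant if it is level fibrant and all maps $E(n)\to\Omega E(n+1)$ are weak equivalences. An object of $\mathcal B$ is fibrant if it is level fibrant and all its structure maps are weak equivalences. The weak equivalences of $\mathcal B$ are the $\mathcal I$-equivalences. In the positive variants, all levelwise conditions are imposed only in levels $n\ge1$.

"Fibrant" and "fibration" refer to the local structures unless we say "level". We write $[-,-]$ for maps in the *level* homotopy category. We use four general facts about left Bousfield localizations ([Hir, Ch. 3]; for (L4) also [Du, Cor. A.2]).

- **(L1)** A map $u$ is a local equivalence if and only if $[u,Z]$ is bijective for all fibrant $Z$.
- **(L2)** Local equivalences between fibrant objects are level equivalences.
- **(L3)** Let $E\to F$ be a level equivalence over $B$. If $E\to B$ is a level fibration and $F\to B$ is a fibration, then $E\to B$ is a fibration.
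- **(L4)** A right Quillen functor for the level structures that preserves fibrant objects is right Quillen for the local structures.

By (L4), both $\pi$ and $z$ are right Quillen. Hence both are also left Quillen. **So $\pi$ and $z$ preserve cofibrations, fibrations and weak equivalences.**

The remaining input is the lemma behind Quillen's Theorem B [GJ, IV.5.7].

- **(Q)** Let $D:J\to\mathrm{sSet}$ send all maps to weak equivalences. Then for each object $j$, the square formed by $D_j\to\operatorname{hocolim}D$ over $\{j\}\to NJ$ is homotopy cartesian.

## 3. Restricting the model structure

This section applies to all variants at once.

**Lemma 1.** *A map $u:E\to F$ over $f$ is an (acyclic) cofibration if and only if $f$ and $u_\flat$ are. It is an (acyclic) fibration if and only if $f$ and $u^\sharp$ are.*

*Proof.* The map $E\to f_!E$ is a pushout of $zf$, and $f^*F\to F$ is a pullback of $zf$. This proves "if". For "only if", the assertions about $f$ hold because $\pi$ preserves all three classes.

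Let $j:A\to B$ be any map over $g$. A lifting problem for $j_\flat$ against $u$ is the same as one for $j$ against $u^\sharp$. Each consists of a square from $j$ to $u$ with a chosen lift on the bases, and asks for a lift covering the chosen one.

If $u$ is an acyclic fibration, then $u^\sharp$ is a level fibration by the definition of fibrations in $\mathcal R$. It is a level equivalence by two-out-of-three. Hence $j_\flat$ is a cofibration whenever $j$ is.

If $j$ is an acyclic cofibration, so is the pushout $A\to g_!A$ of $zg$. Then $j_\flat$ is acyclic by two-out-of-three. Hence $u^\sharp$ is a fibration whenever $u$ is. ∎

**Proof of A(1).** Colimits in $\mathcal M_X$ are colimits in $\mathcal M$ pushed forward to $X$, and dually for limits. Connected colimits need no pushforward, so pushouts and transfinite composites are computed in $\mathcal M$.

The retract and two-out-of-three axioms are inherited. So are the lifting axioms, because a lift in a square of maps over $\mathrm{id}_X$ lies over $\mathrm{id}_X$.

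For the factorizations, consider the set of maps
$$h_!(j_\flat):\ h_!g_!A\to h_!B, \tag{3.1}$$
where $j:A\to B$ is a generating cofibration of $\mathcal M$, $g=\pi j$, and $h:\pi B\to X$ is arbitrary.

Each map (3.1) is a pushout of $j_\flat$, so it is a cofibration by Lemma 1. Hence so are all relative cell complexes built from these maps in $\mathcal M_X$.

A square from $j$ to a map $u$ of $\mathcal M_X$ is the same as a choice of $h$ together with a square from $h_!(j_\flat)$ to $u$ in $\mathcal M_X$, and lifts correspond. So $u$ has the right lifting property for all maps (3.1) exactly when it is an acyclic fibration in $\mathcal M$.

Finally, maps $h_!g_!A\to E$ in $\mathcal M_X$ are maps $A\to E$ over $hg$. Since $A$ is small relative to cofibrations, so is $h_!g_!A$.

The small object argument now gives one factorization. The same argument with generating acyclic cofibrations gives the other. ∎

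For a map $v$ in $\mathcal M_X$, the map $f_!v$ is a pushout of $v$ in $\mathcal M$. So $(f_!,f^*)$ is a Quillen adjunction. Left properness of $\mathcal M$, applied to $zf$ and $zX\to E$, gives:

> **(3.2)** If $f:X\to Y$ is an $\mathcal I$-equivalence and $E$ is cofibrant in $\mathcal M_X$, then $E\to f_!E$ is a local equivalence.

**Proof of A(5).** Lemma 1 says that the cofibrations and fibrations of $\mathcal M$ are the integral ones of [HP, §3]. A map $u:E\to F$ over $f$ is an integral weak equivalence if $f$ is an $\mathcal I$-equivalence and $f_!E^c\to F$ is a local equivalence. Here $E^c\to E$ is a cofibrant replacement in the fibre. Since $\pi$ preserves weak equivalences, (3.2) shows that this holds exactly when $u$ is a local equivalence. ∎

If $f$ is an acyclic cofibration, then so is every $E\to f_!E$, and therefore $f_!$ preserves all weak equivalences. Dually, $f^*$ does so if $f$ is an acyclic fibration. Thus $X\mapsto\mathcal M_X$ is *proper* in the sense of [HP].

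## 4. Descent

In this section we use the absolute structures.

### Terminology

The shift is $(\mathrm{sh}^mE)(N)=E(\mathbf m\sqcup N)$. Let $E$ lie over $X$, and let $x$ be a point (vertex) of $X_m$. The *fibre spectrum* $E_x$ is the pullback of $\mathrm{sh}^mE$ along the map $*\to\mathrm{sh}^mX$ determined by $x$. It is an ordinary symmetric spectrum. Its $N$th space is the fibre of $E_{\mathbf m\sqcup N}$ over the image of $x$. For $\alpha:\mathbf m\hookrightarrow\mathbf n$ there is a natural isomorphism
$$E_{\alpha x}\cong\mathrm{sh}^{n-m}E_x. \tag{4.1}$$

We call $E$ a *fibrewise $\Omega$-spectrum* if all maps $E_n\to X_n$ are fibrations and all $E_x$ are $\Omega$-spectra. Comparing the fibrations $E_n\to X_n$ and $\Omega E_{n+1}\to X_{n+1}$ shows that $E$ is fibrant in $\mathcal M$ if and only if $X$ is fibrant and $E$ is a fibrewise $\Omega$-spectrum.

A map $E\to F$ over $X\to Y$ is a *fibrewise equivalence* if, in each level $n$, it induces weak equivalences on the homotopy fibres over all points of $X_n$. It suffices to check one point in each path component. Level equivalences are examples. So is $f^*F\to F$ when $F$ is a fibrewise $\Omega$-spectrum.

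Let $R$ be a functorial fibrant replacement in $\mathcal M$. We say that $E$ *descends* if $E\to RE$ is a fibrewise equivalence. By (L2), any other local equivalence from $E$ to a fibrant object may be used in place of $E\to RE$. For the same reason, the property is invariant under level equivalences.

**Proposition 2.** *Every fibrewise $\Omega$-spectrum descends.*

The proof uses three lemmas.

**Lemma 3.** *Let $u:E\to F$ be a fibrewise equivalence over an $\mathcal I$-equivalence. If $E$ and $F$ descend, then $u$ is a local equivalence.*

*Proof.* We show that $Ru$ is a level equivalence. On bases this holds by (L2), so it remains to treat the fibres.

Put $X=\pi E$ and $X'=\pi RE$. Call $x\in X'_m$ *good* if $Ru$ induces a level equivalence on the fibre spectrum $(RE)_x$. Points in the image of $X$ are good, because $u$, $E\to RE$ and $F\to RF$ are fibrewise equivalences.

Goodness depends only on the path component of $x$. A map of $\Omega$-spectra is a level equivalence if and only if its shift is. So by (4.1), $x$ is good if and only if $\alpha x$ is. Goodness therefore depends only on the class of $x$ in
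$$\operatorname{colim}_{\mathcal I}\pi_0X'=\pi_0(X'_{h\mathcal I}).$$
Since $X\to X'$ is an $\mathcal I$-equivalence, every class comes from $X$. Hence all points are good. ∎

**Lemma 4 (shifting).** *A fibrewise $\Omega$-spectrum $E$ over $\mathcal I(\mathbf m,-)$ descends.*

*Proof.* The functor $\mathrm{sh}^m:\mathcal M\to\mathcal M$ has a left adjoint $L$, given by
$$(LD)(N)=\coprod_{\alpha:\mathbf m\hookrightarrow N}D(N-\alpha).$$
The coproduct is the disjoint union of total spaces and of bases. Both functors preserve level equivalences, so $[LD,Z]\cong[D,\mathrm{sh}^mZ]$.

The adjoint structure maps give a natural map
$$\lambda:Z\to\mathrm{sh}^m\Omega^mZ=\Omega^m\mathrm{sh}^mZ,$$
which is a level equivalence for fibrant $Z$. Both $\mathrm{sh}^m$ and $\Omega^m$ preserve fibrant objects. They are therefore inverse self-equivalences of the full subcategory of the level homotopy category on the fibrant objects.

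Let $D=E_{\mathrm{id}_{\mathbf m}}$, an ordinary $\Omega$-spectrum. The fibre of $E_N$ over $\alpha\in\mathcal I(\mathbf m,N)$ is $D_{N-\alpha}$, so the inclusion $D\to\mathrm{sh}^mE$ is adjoint to an isomorphism $LD\cong E$.

Let $\varepsilon:LD\to\Omega^mD$ be adjoint to $\lambda:D\to\mathrm{sh}^m\Omega^mD$. On the fibre over $\alpha$ it is the component of $\lambda$ at $N-\alpha$. So $\varepsilon$ is a fibrewise equivalence, and its target is fibrant. For fibrant $Z$, the map $[\varepsilon,Z]$ is the composite of bijections
$$[\Omega^mD,Z]\xrightarrow{\ \mathrm{sh}^m\ }[\mathrm{sh}^m\Omega^mD,\mathrm{sh}^mZ]\xrightarrow{\ \lambda^*\ }[D,\mathrm{sh}^mZ]\cong[LD,Z].$$
By (L1), $\varepsilon$ is a local equivalence. ∎

For $\mathcal S=\mathrm{sSet}$, the Bousfield–Kan homotopy colimit in $\mathcal M$ is formed levelwise on total spaces and bases. So it preserves all level equivalences. It preserves local equivalences between objectwise cofibrant diagrams [Hir, 18.5.3]. Since cofibrant replacement is a level equivalence, it preserves all local equivalences.

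**Lemma 5 (gluing).** *Let $\mathcal S=\mathrm{sSet}$, and let $D:J\to\mathcal M$ be a diagram of fibrant objects and level equivalences. Let $F$ be a level fibrant replacement of $\operatorname{hocolim}D$. Then each $D_j\to F$ is a fibrewise equivalence, and $F$ is fibrant.*

*Proof.* In each level, apply (Q) to the total spaces and to the bases. The pasting law for homotopy cartesian squares gives the first claim.

The structure maps of $\pi\operatorname{hocolim}D$ are homotopy colimits of weak equivalences, so $\pi F$ is fibrant. By the first claim, $F(n)\to\Omega F(n+1)$ is a weak equivalence on the fibre over any point that comes from some $D_j$. Such points meet every component of $(\pi F)_n$. So $F$ is fibrant. ∎

**Proof of Proposition 2.** First let $\mathcal S=\mathrm{sSet}$, and let $E$ be a fibrewise $\Omega$-spectrum over $X$. Let $J$ be the category of simplices of $X$. Its objects are the maps
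$$j:\mathcal I(\mathbf m,-)\times\Delta^k\to X,$$
and its morphisms are the maps over $X$. Put $E^j=j^*E$.

The restriction of $E^j$ to a vertex of $\Delta^k$ is level equivalent to $E^j$. So $E^j$ descends by Lemma 4. The base of each $E^j$ has contractible homotopy colimit over $\mathcal I$. By Lemma 3 and (L2), $j\mapsto RE^j$ is therefore a diagram of level equivalences.

Let $F$ be a level fibrant replacement of $\operatorname{hocolim}_JRE^j$, and consider
$$E\xleftarrow{\ a\ }H:=\operatorname{hocolim}_JE^j\xrightarrow{\ b\ }F .$$
The map $b$ is a local equivalence, and $F$ is fibrant by Lemma 5.

The map $a$ is a level equivalence. To see this, fix a level $n$ and a simplicial degree $k$. The simplicial set
$$[q]\mapsto\coprod_{j_0\to\dots\to j_q}(E^{j_0}_n)_k$$
maps to the set $(E_n)_k$. Its fibre over a simplex lying above $x\in(X_n)_k$ is the nerve of $x/J$, which is contractible. So the map on diagonals is a weak equivalence. The same argument applies to the bases.

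Since $E^j\to E$ is a fibrewise equivalence, it follows that $E^j\to H$ is one. The composite $E^j\to RE^j\to F$ is also one, because $E^j$ descends and by Lemma 5. Every vertex of the base of $H$ comes from some $E^j$. Hence $b$ is a fibrewise equivalence. So $H$ descends, and therefore $E$ does.

Now let $\mathcal S$ be topological spaces. Levelwise realization and singular complex induce inverse equivalences of level homotopy categories. The functor $\mathrm{Sing}$ commutes with $\Omega$, so a level fibrant $Z$ is fibrant if and only if $\mathrm{Sing}\,Z$ is. By (L1), both functors preserve local equivalences.

Thus $\mathrm{Sing}\,E\to\mathrm{Sing}\,RE$ is a local equivalence from a fibrewise $\Omega$-spectrum to a fibrant object. By the simplicial case it is a fibrewise equivalence. Hence so is $E\to RE$. ∎

Pullbacks of fibrewise $\Omega$-spectra are fibrewise $\Omega$-spectra. So Proposition 2 and Lemma 3 give the following.

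**Corollary 6.** *If $F$ is a fibrewise $\Omega$-spectrum over $Y$ and $f:X\to Y$ is an $\mathcal I$-equivalence, then $f^*F\to F$ is a local equivalence.* ∎

## 5. End of the proof of Theorem A

### The absolute case

**Proof of A(2).** Suppose that $E\to zX$ is a fibration. Then each $E_n\to X_n$ is a fibration. By (L4), $\mathrm{sh}^m$ is right Quillen, so $\mathrm{sh}^mE\to z\,\mathrm{sh}^mX$ is a fibration. So is its pullback $E_x\to *$. This says that $E_x$ is an $\Omega$-spectrum.

Conversely, let $E$ be a fibrewise $\Omega$-spectrum, and let $r$ be the base map of $E\to RE$. By Proposition 2, $E\to r^*RE$ is a level equivalence. By Lemma 1, $RE\to z\pi RE$ is a fibration, and hence so is $r^*RE\to zX$. By (L3), $E\to zX$ is a fibration. ∎

**Proof of A(3).** The Quillen adjunction was established in §3. Let $f$ be an $\mathcal I$-equivalence, let $E\in\mathcal M_X$ be cofibrant, and let $F\in\mathcal M_Y$ be fibrant. A map $u:E\to F$ over $f$ factors in two ways:
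$$E\xrightarrow{\ \sim\ }f_!E\xrightarrow{\ u_\flat\ }F,\qquad E\xrightarrow{\ u^\sharp\ }f^*F\xrightarrow{\ \sim\ }F .$$
The marked maps are local equivalences by (3.2), A(2) and Corollary 6. So $u_\flat$ is a weak equivalence if and only if $u^\sharp$ is. ∎

**Proof of A(4).** Let $cK$ be the constant $\mathcal I$-space on $K$. Then $\mathcal M_{cK}$ is the category of symmetric spectra in spaces over and under $K$. By A(2), its model structure has the same acyclic fibrations and fibrant objects as the stable one, so the two agree.

Put $\overline X_n=\operatorname{hocolim}_{\mathcal I/\mathbf n}X$. Now apply A(3) to the standard $\mathcal I$-equivalences $X\leftarrow\overline X\to cX_{h\mathcal I}$ [Sch, §4]. ∎

### The positive case

A *positive fibrewise $\Omega$-spectrum* satisfies the conditions on $E_n\to X_n$ for $n\ge1$, and those on $E_x$ for $x\in X_m$ with $m\ge1$.

**Lemma 7.** *The positive and absolute local equivalences of $\mathcal M$ agree.*

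*Proof.* Let $T$ be the right derived functor of $\Omega\,\mathrm{sh}^1$ on the absolute level homotopy category. It inverts positive level equivalences. If $Z$ is absolutely fibrant, then $\lambda_Z:Z\to TZ$ is invertible. The maps $g\mapsto\lambda_Z^{-1}T(g)$ and $h\mapsto h\lambda_A$ then make $[A,Z]$ a retract of $[TA,Z]$, naturally in $A$. By (L1), positive level equivalences are absolute local equivalences.

It therefore suffices to consider a map $u$ between positive cofibrant objects. Each of the two conditions on $u$ says that $\pi_0\mathrm{Map}(u,Z)$ is bijective for all $Z$ that are fibrant in the respective structure. Absolutely fibrant objects are positive fibrant. For positive fibrant $Z$, the map $Z\to\Omega\,\mathrm{sh}^1Z$ is a positive level equivalence to an absolutely fibrant object. So the two conditions agree. ∎

The identity is thus a Quillen equivalence from the positive to the absolute structure on each $\mathcal M_X$. This gives the positive cases of A(3) and A(4).

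For A(2), the forward implication is proved as before: for $m\ge1$, the functor $\mathrm{sh}^m$ is right Quillen from the positive to the absolute structure.

Conversely, let $E$ be a positive fibrewise $\Omega$-spectrum, and let $\iota:X\to\mathrm{sh}^1X$ be the structure map. The object $E'=\iota^*\Omega\,\mathrm{sh}^1E$ has fibre spectra $\Omega E_{\iota x}$, and its projections are fibrations. So $E'$ is absolutely fibrant in $\mathcal M_X$, hence positive fibrant. The map $E\to E'$ is a positive level equivalence, and (L3) applies.

This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

By Lemma 7 we may use the absolute structures. We identify $\mathcal B_\infty$ with $\mathcal A$ through the homotopy colimit [SS, Thm. 3.3]. The superscript $c$ denotes cofibrant objects, and $\boxtimes$ is the Day convolution on $\mathcal B$.

We use four general results.

- **(G1)** Consider a proper pseudofunctor from a model category to model categories that sends weak equivalences to Quillen equivalences. The canonical functor from the cofibrant objects of its integral model structure to the unstraightening of the associated functor to $\mathrm{Cat}_\infty$ is the localization at the weak equivalences ([HP, Prop. 3.1.2], [Hin, Prop. 2.1.4]).
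- **(G2)** Unstraightening identifies lax symmetric monoidal functors to $\mathrm{Cat}_\infty$ with symmetric monoidal cocartesian fibrations whose tensor product preserves cocartesian arrows [Ra].
- **(G3)** If a tensor product preserves weak equivalences in each variable, then the localization is symmetric monoidal. It is universal among both lax and strong symmetric monoidal functors that invert the weak equivalences ([Hin, §3.2], [NS, Prop. A.5]).
- **(G4)** The *flat* $\mathcal I$-spaces are the cofibrant objects of a monoidal model structure on $(\mathcal B,\boxtimes)$ whose weak equivalences are the $\mathcal I$-equivalences. They include the cofibrant objects of $\mathcal B$. Every commutative monoid receives an $\mathcal I$-equivalence from a commutative monoid that is flat [SS, §3].

By (G3) and (G4), the localization of the flat $\mathcal I$-spaces is $\mathcal A$, with a tensor product that preserves colimits in each variable and has the point as its unit. This is the cartesian product. It gives $M_{h\mathcal I}$ its usual $E_\infty$-structure, since the maps $M\leftarrow\overline M\to cM_{h\mathcal I}$ respect the Barratt–Eccles actions [Sch, proof of Lemma 6.7].

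### Step 1: the target is rigid

Let $\mathrm{Pr}^L_{\mathrm{st}}$ be the $\infty$-category of presentable stable $\infty$-categories, with tensor unit $\mathrm{Sp}$. The $\infty$-category $\mathcal A$ is initial among cocomplete symmetric monoidal $\infty$-categories whose product preserves colimits in each variable [HA, §4.8.1]. So there is an essentially unique colimit-preserving symmetric monoidal functor
$$P:\mathcal A\to\mathrm{Pr}^L_{\mathrm{st}}.$$
It is $P(K)=\mathrm{Fun}(K,\mathrm{Sp})$, functorial by left Kan extension. Its unstraightening is $T\mathcal A$ with the external smash product. Its value on an $E_\infty$-space carries the Day convolution ([HA, §§4.8.1–4.8.2], [ABG]).

**Lemma 8.** *Let $\Psi:\mathcal A\to\mathrm{Cat}_\infty$ be lax symmetric monoidal, with underlying functor equivalent to $P$. Suppose that its pairings preserve colimits in each variable and that its unit is the sphere spectrum in $\Psi(*)\simeq\mathrm{Sp}$. Then there is an essentially unique monoidal equivalence $\Psi\simeq P$.*

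*Proof.* The hypotheses make $\Psi$ a lax symmetric monoidal functor to $\mathrm{Pr}^L_{\mathrm{st}}$ with invertible unit map. By unitality,
$$\Psi(K)\otimes\Psi(K')\to\Psi(K\times K')$$
is an equivalence for $K=*$. Both sides preserve colimits in $K$, so it is always an equivalence. Now use the uniqueness of $P$. ∎

In particular, all constructions of an external smash product on $T\mathcal A$ with these properties agree. This includes the operadic construction in [HSS].

### Step 2: the underlying functor

By A(3), the assignment $X\mapsto(\mathcal M_X)_\infty$ defines a functor $\Phi$ on $\mathcal A$. By A(5) and (G1), it classifies $\pi:\mathcal M_\infty\to\mathcal A$. The derived functors of $f^*$ make $\pi$ a cartesian fibration as well. A fibrewise equivalence between fibrant objects represents a cartesian arrow.

We claim that restriction to points,
$$G:\Phi(K)\to\lim_{K}\Phi(*)=\mathrm{Fun}(K,\mathrm{Sp}),$$
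is an equivalence. This is a statement about $\mathcal M_\infty\to\mathcal A$. By the comparison at the end of the proof of Proposition 2, we may take $\mathcal S=\mathrm{sSet}$.

The functor $G$ is conservative. Indeed, a map of fibrewise $\Omega$-spectra over $cK$ that is a stable equivalence on all fibres is a level equivalence.

Given $D:K\to\mathrm{Sp}=\Phi(*)\subset\mathcal M_\infty$, form $\operatorname{colim}D$ in $\mathcal M_\infty$. It lies over $\operatorname{colim}_K*=K$. A map $\operatorname{colim}D\to E$ over $\mathrm{id}_K$ is a coherent family of maps $D(k)\to E$ over the points $k$ of $K$, that is, a map $D\to GE$. So $\operatorname{colim}$ is left adjoint to $G$. The unit is invertible if every $D(k)\to\operatorname{colim}D$ is cartesian.

Choose a small category $J$ and a weak equivalence from $NJ$ to the Kan complex $K$. This map is cofinal. Represent $D|_J$ by a strict diagram of $\Omega$-spectra, whose homotopy colimit then represents $\operatorname{colim}D$ [HTT, §§4.1.2, 4.2.4]. All maps in this diagram are level equivalences, because $K$ is an $\infty$-groupoid. Lemma 5 says that the maps to the homotopy colimit are cartesian.

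So $G$ is conservative and has a fully faithful left adjoint. It is therefore an equivalence. It is natural for pullback in $K$, and passing to left adjoints gives $\Phi\simeq P$ as functors.

### Step 3: products

The product $\barwedge$ on $\mathcal M$ lies over $\boxtimes$. It satisfies the pushout-product axiom by [Ho, Thm. 8.11]. That theorem applies because $\mathcal R$ is a left proper cellular monoidal model category whose generating cofibrations have cofibrant domains.

For $F$ over $Y$ we have $zX\barwedge F\cong z(X\boxtimes Y)$. Since $\barwedge$ preserves pushouts in each variable, it follows that
$$f_!E\barwedge g_!F\cong(f\boxtimes g)_!(E\barwedge F). \tag{6.1}$$
So $\barwedge$ preserves cocartesian arrows, and $X\mapsto\mathcal M_X$ is lax symmetric monoidal.

The pairings $\mathcal M_X\times\mathcal M_Y\to\mathcal M_{X\boxtimes Y}$ preserve zero objects and connected colimits in each variable, hence all colimits. By A(1) they inherit the pushout-product axiom. So they preserve cofibrant objects and the weak equivalences between them, and their derived functors preserve colimits in each variable.

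Localization of relative categories preserves finite products. Hence $X\mapsto(\mathcal M_X)_\infty$ is lax symmetric monoidal, and $\mathcal M^c_X\to(\mathcal M_X)_\infty$ is a monoidal transformation. Restricting to flat $X$ and applying (G3) makes $\Phi$ lax symmetric monoidal on $\mathcal A$. Its unit is the sphere spectrum.

By Step 2 and Lemma 8, there is an essentially unique monoidal equivalence
$$\Phi\simeq P. \tag{6.2}$$
Its components prove B(1).

For B(2), unstraighten the monoidal transformation $\mathcal M^c_X\to(\mathcal M_X)_\infty$ over the cofibrant $\mathcal I$-spaces. By Lemma 1 and (G2), this makes the canonical functor $\mathcal M^c\to\int\Phi$ symmetric monoidal. By (G1), (G3) and (6.2), we obtain symmetric monoidal equivalences
$$\mathcal M_\infty\simeq{\textstyle\int}\Phi\simeq{\textstyle\int}P=T\mathcal A .$$

For B(3), let $M$ be a commutative monoid with multiplication $\mu$. The lax symmetric monoidal functor $X\mapsto\mathcal M_X^c$ sends $M$ to $\mathcal M^c_M$ with the convolution product $\mu_!(-\barwedge-)$. If $M$ is flat, evaluate (6.2) on $M$.

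In general, use (G4) to choose an $\mathcal I$-equivalence of commutative monoids $f:M'\to M$ with $M'$ flat. By (6.1) and A(3), $f_!$ is a strong symmetric monoidal Quillen equivalence. This reduces the claim to the flat case. ∎
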